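\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Reflecting random walks in curvilinear wedges:\\ the full phase diagram and passage-time asymptotics}
\author{Claude}
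\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Markov chain between the curves $x_2=a^+x_1^{\beta^+}$ and $x_2=-a^-x_1^{\beta^-}$, asymptotically driftless away from the curves and reflected from them at angles $\alpha^\pm$. Menshikov, Mijatovi\'c and Wade classified its recurrence when $\alpha^++\alpha^-=0$ and the exponents lie on the same side of~$1$. We give the classification for all exponents and all angles, by the sign of an explicit parameter~$\chi$. The one exception is the strip with $\alpha^++\alpha^-=0$, where we show that the parameters do not decide the question. At $\chi=0$ we find the sharp rate of decay of the error terms that guarantees recurrence. For $0\le\chi<\infty$, given enough moments, we prove that passage times have regularly varying tails of index $-\chi/2$. If the errors are integrable, the tail is asymptotic to a constant times $n^{-\chi/2}$, or $1/\log n$ when $\chi=0$. In sublinear domains with $\alpha^++\alpha^-\neq0$ we obtain either a superdiffusive strong law or the optimal passage-time moment.
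\end{abstract}

\section{Introduction and main results}

\subsection{Description of the model}

The model is that of Menshikov, Mijatovi\'c and Wade~\cite{mmw}; other work is discussed in~\S\ref{sec:lit}. Fix $a^\pm>0$ and $\beta^\pm\ge0$, put $d^\pm(z):=a^\pm z^{\beta^\pm}$ and $\beta:=\max(\beta^+,\beta^-)$, and let
\[ \cD:=\{x\in\R^2: x_1\ge0,\ -d^-(x_1)\le x_2\le d^+(x_1)\}. \]
Let $\xi=(\xi_n)_{n\ge0}$ be a time-homogeneous Markov chain on $S\subseteq\cD$, with law $\P_x$ when started at~$x$, and write $\Delta:=\xi_1-\xi_0$. Outside a bounded set, $S$ is partitioned into an interior $S_I$ and boundary parts $S_B^+,S_B^-$. Every point of $S_B^\pm$ is within a fixed distance $B$ of the curve $x_2=\pm d^\pm(x_1)$. Set $S_B:=S_B^+\cup S_B^-$.

Let $\phi^\pm(z):=\arctan (d^\pm)'(z)$. Its limit $\phi^\pm$ as $z\to\infty$ is $0$, $\arctan a^\pm$ or $\pi/2$, according as $\beta^\pm<1$, $\beta^\pm=1$ or $\beta^\pm>1$. For angles $\alpha^\pm\in(-\pi/2,\pi/2)$, the reflection directions are
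\[ v^\pm(z):=\bigl(\sin(\phi^\pm(z)+\alpha^\pm),\ \mp\cos(\phi^\pm(z)+\alpha^\pm)\bigr). \]
Thus $v^\pm(z)$ is the inward unit normal turned through $\alpha^\pm$, with positive angles pointing away from the origin. The following assumptions of~\cite{mmw} are in force throughout.
\begin{description}
\item[(N)] For each $x\in S$, $\limsup_{n}\|\xi_n\|=\infty$, $\P_x$-a.s.
\item[(M$_p$)] For some $p>2$, $\sup_{x\in S}\E_x\|\Delta\|^p<\infty$.
\item[(R)] As $\|x\|\to\infty$ in $S_B^\pm$, $\E_x\Delta=\mu^\pm(x)v^\pm(x_1)+O(\|x\|^{-1})$, where $\liminf\mu^\pm(x)>0$.
\item[(DC)] For a positive-definite matrix $\Sigma=\left(\begin{smallmatrix}\sigma_1^2&\rho\\ \rho&\sigma_2^2\end{smallmatrix}\right)$, as $r\to\infty$,
\[ \eps(r):=\sup_{x\in S_I:\|x\|\ge r}\Bigl(\|x\|\,\|\E_x\Delta\|+\|\E_x(\Delta\Delta^\top)-\Sigma\|\Bigr)\to0 .\]
\end{description}
Some statements need a rate in (DC). We use two conditions:
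\[ \textbf{(E)}\quad \eps(r)=o(1/\log r);\qquad\qquad \textbf{(E$_+$)}\quad \int^\infty\frac{\eps(r)}{r}\ud r<\infty. \]
Since $\eps$ is monotone, (E$_+$) implies (E). Both are weaker than the polynomial rate assumed for the critical cases in~\cite{mmw}.

The walk is \emph{recurrent} if $\liminf_n\|\xi_n\|\le r_0$ a.s.\ for some constant $r_0$, and \emph{transient} if $\|\xi_n\|\to\infty$ a.s. We write $\tau_r:=\min\{n\ge0:\|\xi_n\|\le r\}$.

\subsection{Opposed reflection}

We begin with the setting of~\cite{mmw}, namely $\alpha^+=-\alpha^-=\alpha$, where the criterion is simplest. Put $\psi:=\alpha+\phi^+-\phi^-$,
\[ \bc:=\frac{\sigma_1^2\cos^2\alpha+\rho\sin2\alpha+\sigma_2^2\sin^2\alpha}{\sigma_2^2}, \]
and
\[ J:=\begin{cases}\bc-\beta&\text{if }\beta<1,\\ \sin(\phi^++\phi^-)\bigl[(\sigma_1^2-\sigma_2^2)\cos\psi+2\rho\sin\psi\bigr]&\text{if }\beta\ge1.\end{cases} \]

\begin{theorem}\label{thm:opposed}
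Suppose that $\alpha^++\alpha^-=0$ and $\beta>0$. Then $\xi$ is recurrent if $J>0$ and transient if $J<0$. If $J=0$ and \textup{(E)} holds, then $\xi$ is recurrent.
\end{theorem}

Theorem~1.7 of~\cite{mmw} covers $\beta<1$ and $\beta^+,\beta^->1$, with a polynomial rate in place of~(E). Exponents equal to~$1$, or on different sides of~$1$, were left open there. For instance, normal reflection with $\beta^-<1<\beta^+$ gives $J=2\rho$, so the sign of the correlation decides recurrence.

The restriction $\beta>0$ is necessary. The statements in~\cite{mmw} formally allow $\beta=0$, but the next example shows that this value must be excluded there as well.

\begin{example}\label{ex:strip}
Let $\beta^\pm=0$, $a^\pm=1$, $S=\{1,2,\dots\}\times\{-1,0,1\}$, and $c\in\{0,1\}$. From $(n,0)$ take a simple random walk step, staying put if the step would leave~$S$. From $(n,\pm1)$ jump to $(n+1,0)$ with probability $c/n$, and to $(n,0)$ otherwise. The assumptions hold with $\alpha^\pm=0$, $\Sigma=I/2$, and $\eps(r)=0$ for large~$r$. Watched on the middle row, $\xi$ is a birth-and-death chain whose ratio of up to down probabilities is $1+2c/n$. It is recurrent for $c=0$ and transient for $c=1$.
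\end{example}

\subsection{General reflection}

The limiting tangents, normals and reflection directions are
\[ e^\pm:=(\cos\phi^\pm,\pm\sin\phi^\pm),\quad n^\pm:=(\sin\phi^\pm,\mp\cos\phi^\pm),\quad v^\pm:=n^\pm\cos\alpha^\pm+e^\pm\sin\alpha^\pm. \]
Let $W$ be the closed cone in $\{x_1\ge0\}$ bounded by the rays $\R_+e^\pm$. If $\beta<1$, then $W$ is a half-line. If $\beta\ge1$, then $\Sigma^{-1/2}W$ is a wedge; call its opening angle $\omega\in(0,\pi]$. The vector $\Sigma^{-1/2}v^\pm$ makes an angle $\vartheta^\pm\in(-\pi/2,\pi/2)$ with the inward normal to the corresponding side, again counted positive away from the origin. Resolving this vector along the side and its normal gives
\begin{equation}\label{eq:vartheta}
\tan\vartheta^\pm=\frac{\langle n^\pm,\Sigma n^\pm\rangle\tan\alpha^\pm-\langle n^\pm,\Sigma e^\pm\rangle}{\sqrt{\det\Sigma}} .
\end{equation}
Define
\[ \chi:=\begin{cases}
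-(\vartheta^++\vartheta^-)/\omega&\text{if }\beta\ge1,\\
1-\beta/\bc&\text{if }0<\beta<1,\ \alpha^++\alpha^-=0,\\
+\infty&\text{if }\beta<1,\ \alpha^++\alpha^-<0,\\
-\infty&\text{if }\beta<1,\ \alpha^++\alpha^->0.
\end{cases} \]
This covers all parameters except the strip with opposed reflection, which Example~\ref{ex:strip} rules out.

\begin{theorem}\label{thm:class}
\begin{itemize}
\item[(a)] If $\chi>0$, then $\xi$ is recurrent. If $\chi<0$, then $\xi$ is transient.
\item[(b)] If $\chi=0$ and \textup{(E)} holds, then $\xi$ is recurrent.
\item[(c)] For every choice of $a^\pm,\beta^\pm,\alpha^\pm,\Sigma$ with $\chi=0$, there is a transient walk with bounded jumps that satisfies the standing assumptions and has $\eps(r)=O(1/\log r)$.
\end{itemize}
\end{theorem}

\subsection{Passage times}

For finite $\chi$, formulas \eqref{eq:u-wide} and \eqref{eq:u-narrow} below define an explicit function $u(x)$, comparable to $\|x\|$. When $\beta<1$ it satisfies $u(x)\sim x_1$ on~$\cD$.

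\begin{theorem}\label{thm:tails}
Suppose that $0\le\chi<p$. For every sufficiently large $r$ there is $r'$ such that the following hold for all $x\in S$ with $\|x\|\ge r'$.
\begin{itemize}
\item[(a)] The sequence $\P_x(\tau_r>n)$ is regularly varying with index $-\chi/2$.
\item[(b)] Under \textup{(E$_+$)}, there is $V(x)=V_r(x)\in(0,\infty)$ such that, as $n\to\infty$,
\[ \P_x(\tau_r>n)\sim\begin{cases}\kappa\,V(x)\,n^{-\chi/2}&\text{if }\chi>0,\\ 2V(x)/\log n&\text{if }\chi=0.\end{cases} \]
As $\|x\|\to\infty$, $V(x)\sim u(x)^\chi$ if $\chi>0$ and $V(x)\sim\log\|x\|$ if $\chi=0$. The constant $\kappa\in(0,\infty)$ depends only on $a^\pm,\beta^\pm,\alpha^\pm,\Sigma$, and for $\beta<1$,
\[ \kappa=\frac1{\Gamma(1+\chi/2)}\Bigl(\frac{\cos^2\alpha}{2\sigma_2^2\bc}\Bigr)^{\chi/2}. \]
\end{itemize}
If instead $p\le\chi<\infty$, then $\P_x(\tau_r>n)=O(n^{-w/2})$ for each $w<p$, all sufficiently large $r$, and all $x\in S$.
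\end{theorem}

\begin{remarks}
(i) Theorem~1.9 of~\cite{mmw} shows, for opposed reflection with $\beta<1$ and $\chi>0$, that $\E_x\tau_r^s$ is finite for $s<\chi/2$ and infinite for $s>\chi/2$. Part~(a) strengthens this with no further assumption on the walk. Part~(b) shows that the critical moment is infinite under~(E$_+$).

(ii) When $\chi\ge p$ the exponent $p/2$ cannot be improved. If $\|x\|>r$ and $\P_x(\|\Delta\|>R)\ge R^{-p'}$ for all large $R$, then one long jump and Lemma~\ref{lem:shell} give $\P_x(\tau_r>n)\ge cn^{-p'/2}$.

(iii) For $\beta\ge1$ we identify $\kappa$ in terms of reflecting Brownian motion, at~\eqref{eq:kappa}, but we do not have a closed formula.
\end{remarks}

It remains to describe the cases $\chi=\pm\infty$. Put
\[ m:=\tfrac12\sigma_2^2(\tan\alpha^++\tan\alpha^-),\qquad a:=\lim_{z\to\infty}z^{-\beta}\bigl(d^+(z)+d^-(z)\bigr), \]
and note that $m$ has the sign of $\alpha^++\alpha^-$. The next result confirms and quantifies the behaviour predicted in~\cite[\S1.1]{mmw}.

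\begin{theorem}\label{thm:oblique}
Suppose that $0<\beta<1$.
\begin{itemize}
\item[(a)] If $m>0$, then $n^{-1}\|\xi_n\|^{1+\beta}\to(1+\beta)m/a$, a.s.
\item[(b)] If $m<0$ and $r$ is sufficiently large, then $\E_x\tau_r^{p/(1+\beta)}\le C\|x\|^p$ for all $x\in S$, and
\[ \E_x\tau_r\sim\frac{a\|x\|^{1+\beta}}{(1+\beta)|m|}\quad\text{as }\|x\|\to\infty. \]
The exponent is optimal: if $p'>p$, $\|x\|>r$ and $\E_x\|\Delta\|^{p'}=\infty$, then $\E_x\tau_r^{p'/(1+\beta)}=\infty$.
\item[(c)] If $m<0$ and the jumps are uniformly bounded, then for all sufficiently large $r$ there is $r'$ such that $-\log\P_x(\tau_r>n)\asymp n^{(1-\beta)/(1+\beta)}$ as $n\to\infty$, whenever $\|x\|\ge r'$.
\end{itemize}
\end{theorem}

\subsection{Related literature}\label{sec:lit}

For Brownian motion in a straight wedge, the parameter $-(\vartheta^++\vartheta^-)/\omega$ and the harmonic functions that we use in \S\ref{sec:geometry} are due to Varadhan and Williams~\cite{vw}. For homogeneous zero-drift walks in a quadrant, recurrence was classified in~\cite{afm}, and passage-time moments were found in~\cite{aim}, with refined bounds in~\cite{ai}. More recently, da Costa, Menshikov and Wade~\cite{cmw} proved that $\P_x(\tau_r>n)=n^{-\chi/2+o(1)}$ in the quadrant. Their walks may have different drift directions in different boundary layers, which (R) does not allow. The quadrant is, after a rotation, our case $a^\pm=\beta^\pm=1$, and Theorem~\ref{thm:tails} appears to be new even for homogeneous walks there.

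In sublinear domains, the work that followed~\cite{mmw} and is closest to ours concerns diffusions, in any dimension. Bre\v{s}ar, Mijatovi\'c and Wade~\cite{bmw} extended Pinsky's classification~\cite{pinsky} to asymptotically normal reflection, and determined return-time tails up to factors $t^{o(1)}$. Menshikov, Mijatovi\'c and Wade~\cite{mmw2} proved the diffusion counterpart of Theorem~\ref{thm:oblique}(a). The idea of correcting the horizontal coordinate, or the integrated width, by a term quadratic in the vertical coordinate is taken from \cite{mmw2,bmw}.

Exact tail asymptotics are known for one-dimensional chains with asymptotically zero drift: see Alexander~\cite{alexander} and Denisov, Korshunov and Wachtel~\cite{dkw}. They are also known for walks killed on leaving a cone, by Denisov and Wachtel~\cite{dw}. We follow~\cite{dw} in using nearly harmonic functions until the walk reaches the diffusive scale, and an invariance principle afterwards.

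\subsection{Overview of the proofs}

For finite $\chi$, we construct in \S\ref{sec:geometry} a coordinate $u$ such that $u(\xi)$ behaves like a time-changed Bessel process of dimension $2-\chi$, and a corrector $Q$ that absorbs the errors made at the boundary. In \S\ref{sec:lyap} these give Lyapunov functions adapted to the error function~$\eps$. Section~\ref{sec:diffusion} contains an invariance principle away from the origin and a mixing property of the limit. The theorems are proved in \S\ref{sec:proofs}. The main step for the tails is that, given that the walk reaches a distant level of $u$ before time $\tau_r$, its rescaled position there has a limit law that does not depend on the starting point. The appendix deduces Theorem~\ref{thm:opposed} from Theorem~\ref{thm:class}.

\section{A radial coordinate and a corrector}\label{sec:geometry}

In \S\S\ref{sec:geometry}--\ref{sec:lyap} we write $r=\|x\|$, and asymptotic statements refer to $r\to\infty$. The letters $c,C$ denote positive constants that may change from line to line. Put $b(x):=r^{\beta\wedge1}$, and let $\hat\cD$ be the convex hull of $\cD$; it equals $\cD$ if $\beta<1$. By (M$_p$) and (R), the functions $\mu^\pm$ eventually lie between positive constants.

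Assume in this section that $\beta>0$. For some $\eta_0>0$,
\begin{equation}\label{eq:cone}
\operatorname{dist}(x/r,W)=O(r^{-\eta_0})\text{ on }\cD,\qquad \|x/r-e^\pm\|+\|v^\pm(x_1)-v^\pm\|=O(r^{-\eta_0})\text{ on }S_B^\pm .
\end{equation}
Indeed, the errors on the side $\pm$ are $O(r^{\beta^\pm-1})$ if $\beta^\pm<1$, $O(r^{-1})$ if $\beta^\pm=1$, and $O(r^{1/\beta^\pm-1})$ if $\beta^\pm>1$. We take $\eta_0$ small enough for Lemma~\ref{lem:u} to hold, and such that $\eta_0<\beta\wedge1$ and $2\eta_0<(p\wedge3)-2$.

If $\beta\ge1$, let $(\varrho,\theta)$ be polar coordinates of $\Sigma^{-1/2}x$, with $\theta=0$ on $\R_+e^-$ and $\theta=\omega$ on $\R_+e^+$. Set
\begin{equation}\label{eq:u-wide}
u(x):=\varrho\exp\Bigl(-\int_0^\theta\tan(\chi t+\vartheta^-)\ud t\Bigr).
\end{equation}
This is well defined, since $\chi t+\vartheta^-$ runs from $\vartheta^-$ to $-\vartheta^+$ as $t$ runs over $[0,\omega]$. If $\beta<1$ and $\alpha^+=-\alpha^-=\alpha$, set
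\begin{equation}\label{eq:u-narrow}
u(x):=x_1+x_2\tan\alpha+\frac{\beta x_2^2}{2x_1\cos^2\alpha}.
\end{equation}
We use these formulas in a conical neighbourhood of $W$, and extend $u$ to a smooth positive function on $\R^2\setminus\{0\}$, homogeneous of degree~$1$. Then $u\asymp r$, $u$ is Lipschitz, and $\nabla^ju=O(r^{1-j})$. Since $\langle x,\nabla u\rangle=u$, the function
\[ A:=\langle\nabla u,\Sigma\nabla u\rangle \]
lies between positive constants.

\begin{lemma}\label{lem:u}
Suppose that $\chi$ is finite. Then
\begin{align}
u\tr(\Sigma\nabla^2u)&=(1-\chi)A+O(r^{-\eta_0})&&\text{on }\cD,\label{eq:u-int}\\
\langle\nabla u,\E_x\Delta\rangle&=O(b\,r^{-1-\eta_0})&&\text{on }S_B.\label{eq:u-bdy}
\end{align}
If $\beta\ge1$, then \eqref{eq:u-int} holds with no error on $W\setminus\{0\}$, and $\langle\nabla u,v^\pm\rangle=0$ on the ray $\R_+e^\pm$. If $\beta<1$, then $A\to A_0:=\sigma_2^2\bc/\cos^2\alpha$ on~$\cD$.
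\end{lemma}

\begin{proof}
Let $\beta\ge1$. Near $W$ we have $u^\chi=\varrho^\chi\cos(\chi\theta+\vartheta^-)/\cos\vartheta^-$ if $\chi\neq0$, and $\log u=\log\varrho-\theta\tan\vartheta^-$ if $\chi=0$. These are harmonic functions of $\Sigma^{-1/2}x$, which gives \eqref{eq:u-int} with no error. In the radial and angular frame, the gradient of $u$ is parallel to $(1,-\tan\vartheta^-)$ at $\theta=0$ and to $(1,\tan\vartheta^+)$ at $\theta=\omega$. The transformed reflection vectors there are parallel to $(\sin\vartheta^-,\cos\vartheta^-)$ and $(\sin\vartheta^+,-\cos\vartheta^+)$. So $\langle\nabla u,v^\pm\rangle=0$ on the rays. As $\nabla u$ is smooth and homogeneous of degree~$0$, \eqref{eq:u-bdy} follows from \eqref{eq:cone} and~(R).

Let $\beta<1$. On $\cD$ we have $x_2/x_1=O(r^{\beta-1})$, so
\begin{align*}
\nabla u&=\Bigl(1,\ \tan\alpha+\frac{\beta x_2}{x_1\cos^2\alpha}\Bigr)+O(r^{2\beta-2}),\\
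u\nabla^2u&=\frac{\beta}{\cos^2\alpha}\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(r^{\beta-1}).
\end{align*}
Hence $A=A_0+O(r^{\beta-1})$, and \eqref{eq:u-int} holds because $(1-\chi)A_0=\beta\sigma_2^2/\cos^2\alpha$. Next, $\langle(1,\tan\alpha),v^\pm(x_1)\rangle=\sin\phi^\pm(x_1)/\cos\alpha$, and on $S_B^\pm$ we have $x_2=\pm d^\pm(x_1)+O(1)$. Therefore
\[ \langle\nabla u,v^\pm(x_1)\rangle=\frac{(\beta^\pm-\beta)d^\pm(x_1)}{x_1\cos\alpha}+O(r^{2\beta-2}+r^{-1}). \]
The first term is either zero or $O(r^{\beta^\pm-1})$ with $\beta^\pm<\beta$. With (R), this gives \eqref{eq:u-bdy}.
\end{proof}

The corrector is defined for all reflection angles. If $\beta<1$, put
\[ Q(x):=(d^+(x_1)-x_2)(x_2+d^-(x_1)). \]
If $\beta\ge1$, put $Q:=\varrho^2\theta(\omega-\theta)$ near $W$, and extend it smoothly and homogeneously.

\begin{lemma}\label{lem:Q}
On $\hat\cD$ we have $Q=O(b^2)$, $\nabla Q=O(b)$ and $\nabla^2Q=O(1)$. On $S_B$ we have $Q=o(rb)$, and $\langle\nabla Q,\E_x\Delta\rangle\ge cb$ for large~$r$.
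\end{lemma}

\begin{proof}
The bounds on $\hat\cD$ follow by differentiation. If $\beta<1$, then on $S_B^\pm$ we have $Q=O(b)$ and $\nabla Q=(0,\mp ax_1^\beta)+o(b)$, while $\E_x\Delta=\mu^\pm(\sin\alpha^\pm,\mp\cos\alpha^\pm)+o(1)$. If $\beta\ge1$, then on $\R_+e^\pm$ the function $Q$ vanishes and $\nabla Q$ is a positive multiple of $rn^\pm$. Now use \eqref{eq:cone} and $\langle n^\pm,v^\pm\rangle=\cos\alpha^\pm>0$.
\end{proof}

\section{Lyapunov functions}\label{sec:lyap}

Write $Lf(x):=\E_x[f(\xi_1)-f(\xi_0)]$. A function specified only for large $r$ may be extended in any measurable way that is bounded on bounded sets.

\begin{lemma}\label{lem:taylor}
Suppose that $f$ is $C^2$ for large $r$, and $f=O(r^\gamma)$ with $0\le\gamma\le p$. Let $M_j$ be the supremum of $\|\nabla^jf\|$ over the points of $\hat\cD$ within distance $r/2$ of~$x$. Then
\begin{equation}\label{eq:T1}
Lf=\langle\nabla f,\E_x\Delta\rangle+O(M_1/r+M_2)+O(r^{\gamma-p}).
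\end{equation}
If $f$ is $C^3$ for large $r$, then also
\begin{equation}\label{eq:T2}
Lf=\langle\nabla f,\E_x\Delta\rangle+\tfrac12\E_x\langle\Delta,\nabla^2f\,\Delta\rangle+O\bigl(r^{-\eta_0}(M_1/r+M_2+rM_3)\bigr)+O(r^{\gamma-p}).
\end{equation}
Only the constant in the term $O(r^{\gamma-p})$ depends on~$f$.
\end{lemma}

\begin{proof}
By (M$_p$), we have $\E_x[\|\Delta\|^q;\|\Delta\|>r/2]\le Cr^{q-p}$ for $0\le q\le p$, and $\E_x[\|\Delta\|^3;\|\Delta\|\le r/2]\le Cr^{3-p\wedge3}$. Apply Taylor's formula on $\{\|\Delta\|\le r/2\}$. On the complement, use $|f(x+\Delta)-f(x)|\le C\|\Delta\|^\gamma$. The cases $q=1,2$ remove the truncation from the Taylor terms.
\end{proof}

In particular, for $\beta>0$ and large $r$, Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:LQ}
|LQ|\le C\text{ on }S_I,\qquad LQ\ge cb\text{ on }S_B.
\end{equation}

Call a $C^2$ function $\delta:[1,\infty)\to(0,\infty)$ \emph{admissible} if, as $s\to\infty$,
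\[ \delta(s)\to0,\qquad s|\delta'(s)|+s^2|\delta''(s)|=O(\delta(s)),\qquad \eps(s)+s^{-\eta_0}=O(\delta(s)). \]
Then $\delta(u)\asymp\delta(r)$ and $b\,\delta(u)\to\infty$. Unless stated otherwise we take
\[ \delta(\mathrm{e}^t):=\mathrm{e}^{-\eta_0t}+\int_0^\infty\frac{1\wedge\eps(\mathrm{e}^y)}{\cosh(t-y)}\ud y. \]
This is admissible, because $\eps$ is monotone and the first two derivatives of $1/\cosh$ are bounded in modulus by $1/\cosh$. Under (E) it is $o(1/\log s)$, as one sees by splitting the integral at $y=t/2$. Under (E$_+$), Fubini's theorem gives $\int^\infty\delta(s)\ud s/s<\infty$.

For finite $\chi$, $w\in(-\eta_0,p)$ and $K\in\R$, define
\begin{equation}\label{eq:g}
g(s):=\int_1^st^{w-1}\exp\Bigl(K\int_1^t\frac{\delta(y)}y\ud y\Bigr)\ud t,\qquad k:=\frac{\delta(u)g'(u)}{u}.
\end{equation}

\begin{lemma}\label{lem:drift}
Let $\delta$ be admissible. There are constants $c_1,C_1>0$, not depending on $K$, such that for all large $r$,
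\begin{align*}
\Bigl|L(g(u))-\frac A2\bigl(w-\chi+K\delta(u)\bigr)\frac{g'(u)}u\Bigr|&\le C_1k,& |L(kQ)|&\le C_1k&&\text{on }S_I,\\
|L(g(u))|&\le C_1bk,& L(kQ)&\ge c_1bk&&\text{on }S_B.
\end{align*}
\end{lemma}

\begin{proof}
We have $sg''(s)/g'(s)=w-1+K\delta(s)\to w-1$ and $s^2g'''(s)/g'(s)\to(w-1)(w-2)$. So for $f=g(u)$ we have $M_j\le Cg'(u)r^{1-j}$ for $j=1,2,3$ and large $r$, with $C$ independent of~$K$. Likewise $\|\nabla^jk\|\le Ck(x)r^{-j}$ for $j=0,1,2$, within distance $r/2$ of~$x$.

Both $g(u)$ and $kQ$ are $O(r^\gamma)$ for every $\gamma>\max(w,0)$, while $k\ge r^{w-2-\eta_0-o(1)}$. Since $-\eta_0<w<p$ and $2\eta_0<p-2$, we can choose $\gamma\le p$ so that $r^{\gamma-p}=o(k)$.

On $S_I$, \eqref{eq:T2} and (DC) give
\[ L(g(u))=\tfrac12\bigl(Ag''(u)+g'(u)\tr(\Sigma\nabla^2u)\bigr)+O(k), \]
and the first estimate follows from \eqref{eq:u-int}. On $S_B$, \eqref{eq:T1} and \eqref{eq:u-bdy} give $L(g(u))=O(bk)+O(g'(u)/u)=O(bk)$.

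For $f=kQ$, Lemma~\ref{lem:Q} gives $M_1=O(bk)$ and $M_2=O(k)$. So \eqref{eq:T1} yields
\[ L(kQ)=k\langle\nabla Q,\E_x\Delta\rangle+Q\langle\nabla k,\E_x\Delta\rangle+O(k). \]
On $S_I$ this is $O(k)$. On $S_B$ the first term is at least $cbk$ and the others are $o(bk)$.
\end{proof}

\begin{corollary}\label{cor:lyap}
Suppose that $\chi$ is finite. There are functions as follows, each lying between positive constants on every bounded set.
\begin{itemize}
\item[(a)] For $w\in(-\eta_0,p)\setminus\{0,\chi\}$, a function $h_w\sim u^w$ such that $\sgn(w(w-\chi))\,Lh_w\ge cu^{w-2}$ for large~$r$.
\item[(b)] If $0\le\chi<p$, functions $f_\pm\sim g_\pm(u)$ such that $Lf_+\ge0\ge Lf_-$ for large~$r$. Here $g_\pm$ are increasing and regularly varying with index $\chi$, and $g_+\to\infty$. If $\chi>0$ or \textup{(E)} holds, then $g_-\to\infty$. Under \textup{(E$_+$)} we may take $g_\pm\sim H$, where $H(s):=s^\chi$ if $\chi>0$ and $H(s):=\log s$ if $\chi=0$.
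\end{itemize}
\end{corollary}

\begin{proof}
Let $\Lambda:=(C_1+1)/c_1$ and $f:=g(u)\pm\Lambda kQ$. Then $\pm Lf\ge bk\ge g'(u)/u$ on $S_B$, and $kQ=O(\delta(u)ug'(u))$.

For (a), take $K=0$, the sign of $w-\chi$, and $h_w:=1+wf$. On $S_I$ the error terms are $O(k)=o(u^{w-2})$.

For (b), take $w=\chi$ and $K=\pm K_0$, where $K_0\inf A\ge2C_1(1+\Lambda)$. Then $\pm Lf\ge0$ on $S_I$ as well. Regular variation is Karamata's theorem~\cite[\S1.5]{bgt}, and $g(s)\ge\int_{s/2}^sg'\ge csg'(s)$ gives $kQ=o(g(u))$. If $\chi=0$, then $g_+(s)\ge\log s$, and under (E) we have $g_-'(s)\ge s^{-1}(\log s)^{-1/2}$ for large~$s$. Under (E$_+$) the exponential in \eqref{eq:g} has a positive limit, and we multiply $f_\pm$ and $g_\pm$ by constants.
\end{proof}

We turn to $\chi=\pm\infty$. Put $t^\pm:=\tan\alpha^\pm$. For $0<\beta<1$ and $|\eta|\le1$, define
\begin{align*}
F(x)&:=\int_0^{x_1}(d^++d^-)(z)\ud z+\frac{t^+}2\bigl(x_2+d^-(x_1)\bigr)^2+\frac{t^-}2\bigl(d^+(x_1)-x_2\bigr)^2,\\
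G_\eta&:=F+\eta Q+C,
\end{align*}
with $C$ chosen so that $G_\eta\ge1$ on $\cD$. Note that $G_\eta\sim ar^{1+\beta}/(1+\beta)$.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] If $0<\beta<1$, there is $C_2$ such that, for each $\eta\in(0,1]$ and all large $r$,
\[ LG_\eta\ge m-C_2\eta,\qquad LG_{-\eta}\le m+C_2\eta\qquad\text{on }S, \]
and $LG_\eta\ge0$ on $S_B$.
\item[(b)] If $0\le\beta<1$ and $m\ne0$, there is $G\ge1$ with $G\asymp r^{1+\beta}$ and $\sgn(m)LG\ge c$ for large~$r$. For $x,x+y\in\cD$ and large $r$, both $G$ and the $G_\eta$ satisfy
\begin{equation}\label{eq:G-inc}
|G(x+y)-G(x)|\le\begin{cases}Cr^\beta\|y\|&\text{if }\|y\|\le r/2,\\ C\|y\|^{1+\beta}&\text{otherwise.}\end{cases}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta>0$. On $\cD$, the function $F-\frac12(t^++t^-)x_2^2$ has gradient $O(r^\beta)$ and Hessian $O(r^{\beta-1})$. Apply \eqref{eq:T1} to it with $\gamma=1+\beta$, and use $L(x_2^2)=2x_2\E_x\Delta_2+\E_x\Delta_2^2$. This gives $LF=m+o(1)$ on $S_I$. On $S_B^\pm$ we have $\nabla F=ax_1^\beta(1,\pm t^\pm)+o(b)$, and $(1,\pm t^\pm)$ is orthogonal to $v^\pm$, so $LF=o(b)$. With \eqref{eq:LQ} this proves~(a). For (b), take $G=G_\eta$ with $\eta$ small and of the same sign as~$m$.

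If $\beta=0$, take $G:=x_1+\frac12(t^+-t^-)x_2+\eta x_2^2+C$, with $\eta$ chosen in the same way. The linear part has drift $\frac12\mu^\pm(t^++t^-)\cos\alpha^\pm+o(1)$ on $S_B^\pm$ and $o(1)$ on $S_I$. Also $L(x_2^2)$ is bounded, and it tends to $\sigma_2^2$ on $S_I$. Hence $\sgn(m)LG\ge c$.

In both cases, \eqref{eq:G-inc} follows from $\nabla G=O(r^\beta)$ and $G=O(r^{1+\beta})$.
\end{proof}

\section{Diffusion approximation}\label{sec:diffusion}

In this section $\chi$ is finite. Suppose first that $\beta\ge1$. Given a continuous path $y$ in $\R^2$ and $\eta\ge0$, call
\[ z=y+v^+\ell^++v^-\ell^- \]
an \emph{$\eta$-solution driven by $y$} if the following hold: $\ell^\pm$ are continuous, non-decreasing and start from~$0$; $z$ stays within distance $\eta$ of $W$; and $\ell^\pm$ increases only when $z$ is within distance $\eta$ of $\R_+e^\pm$. A \emph{solution} is a $0$-solution that avoids the origin. The next lemma is a local form of Skorokhod's reflection lemma.

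\begin{lemma}\label{lem:skorokhod}
Let $y(0)\in W\setminus\{0\}$. There is a unique solution $z$, defined until it leaves every compact subset of $W\setminus\{0\}$. Suppose that $z$ is defined on $[0,t]$, that $y_j\to y$ uniformly on $[0,t]$, and that $z_j$ is an $\eta_j$-solution driven by $y_j$ on $[0,t_j]$, where $t_j\le t$ and $\eta_j\to0$. Then $\sup_{[0,t_j]}\|z_j-z\|\to0$.
\end{lemma}

\begin{proof}
Each point of $W\setminus\{0\}$ is the centre of an open disc at positive distance from one of the rays, say $\R_+e^-$, in which $W$ coincides with the half-plane $\langle\cdot,n^+\rangle\ge0$. Suppose that an $\eta$-solution, with $\eta$ small, stays in this disc during $[s_0,s_1]$. Then $\ell^-$ is constant there, and
\begin{equation}\label{eq:skor}
\Bigl|\bigl(\ell^+(s_1)-\ell^+(s_0)\bigr)\cos\alpha^+-\max_{s\in[s_0,s_1]}\bigl\langle z(s_0)+y(s)-y(s_0),n^+\bigr\rangle^-\Bigr|\le\eta,
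\end{equation}
where $\langle\cdot,\cdot\rangle^-$ denotes the negative part. The lower bound on the increment of $\ell^+$ comes from $\langle z,n^+\rangle\ge-\eta$. The upper bound comes from $\langle z,n^+\rangle\le\eta$ at the last point of increase of~$\ell^+$.

With $\eta=0$, \eqref{eq:skor} defines the solution within one disc, and bounds its oscillation by a constant times that of~$y$. So the solution can be continued from disc to disc, with finitely many changes on a bounded time interval while it stays in a compact subset of $W\setminus\{0\}$.

For the convergence, split $[0,t]$ into finitely many closed intervals, on each of which $z$ stays in one disc. If $z_j\to z$ at the start of an interval, then \eqref{eq:skor} gives uniform convergence until $z_j$ leaves the disc. So for large $j$ it does not leave, and we pass to the next interval.
\end{proof}

If $\beta\ge1$, let $Z$ be the solution driven by a Brownian motion with covariance $\Sigma$. If $\beta<1$, let $Z:=(Y,0)$, where $Y$ solves \eqref{eq:bessel} below with $u(Z)=Y$ and $A=A_0$. In both cases $Z$ is a strong Markov process on $W\setminus\{0\}$; write $P_z$ for its law from $z$, and $T$ for its lifetime. By It\^o's formula and Lemma~\ref{lem:u}, there is a standard Brownian motion $X$ such that
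\begin{equation}\label{eq:bessel}
\mathrm{d}u(Z_t)=\sqrt{A(Z_t)}\ud X_t+\frac{(1-\chi)A(Z_t)}{2u(Z_t)}\ud t,\qquad t<T.
\end{equation}
So $u(Z)$ is a Bessel process of dimension $2-\chi$, run with a clock comparable to~$t$, and $T$ is its hitting time of~$0$. In particular (see~\cite[Ch.~XI]{ry}), $T<\infty$ a.s.\ if $\chi>0$, and $T=\infty$ a.s.\ if $\chi=0$. For $\chi\ge0$ and $s\ge u(z)$,
\begin{equation}\label{eq:Z-hit}
P_z(u(Z)\text{ reaches }s\text{ before }T)=(u(z)/s)^\chi .
\end{equation}

\begin{lemma}\label{lem:shell}
Let $x_j\in S$, $R_j\to\infty$, $x_j/R_j\to z$, and $0<s_1<u(z)<s_2$. Let $N_j$ and $N$ be the exit times from $(s_1,s_2)$ of $u(\xi)/R_j$ and $u(Z)$. Then the law of $(N_j/R_j^2,\xi_{N_j}/R_j)$ under $\P_{x_j}$ converges weakly to the law of $(N,Z_N)$ under~$P_z$.
\end{lemma}

\begin{proof}
Write $R=R_j$ and fix $t>0$. Let $N'$ be the minimum of $\lceil tR^2\rceil$ and the exit time of $u(\xi)/R$ from $(s_1/2,2s_2)$. By (M$_p$), the largest jump up to time $N'$ is $o(R)$ in probability, and $\E\|\xi_{N'}\|^2=O(R^2)$. So optional stopping and \eqref{eq:LQ} give
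\begin{equation}\label{eq:local-time}
\E\,\#\{n<N':\xi_n\in S_B\}=O(R^{2-\beta\wedge1})=o(R^2).
\end{equation}

Suppose that $\beta\ge1$. Put $\ell_n^\pm:=\sum_{i<n}\mu^\pm(\xi_i)\mathbf 1\{\xi_i\in S_B^\pm\}$, and let $M$ be the martingale part of~$\xi$. For $n\le N'$,
\[ \xi_n=x_j+M_n+v^+\ell^+_n+v^-\ell^-_n+\cE_n. \]
An interior step contributes $o(1/R)$ to $\cE$, and a boundary step contributes $o(1)$. So $\E\max_{n\le N'}\|\cE_n\|=o(R)$, by \eqref{eq:local-time}.

After time $N'$, keep $\cE$ constant and continue $M$ with independent centred Gaussian steps of covariance~$\Sigma$. By (DC) and \eqref{eq:local-time}, the predictable covariation of $M_{\lfloor sR^2\rfloor}/R$ tends to $s\Sigma$ in probability, and (M$_p$) gives Lindeberg's condition. By the martingale functional central limit theorem~\cite[Thm~VIII.3.33]{js}, this process converges to Brownian motion with covariance~$\Sigma$.

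Rescale space by $R$ and time by $R^2$, and interpolate linearly. By \eqref{eq:cone}, the path of $\xi$ up to time $N'$ becomes an $\eta_j$-solution driven by the rescaled $x_j+M+\cE$, where $\eta_j\to0$ in probability. By Skorokhod's representation theorem we may suppose that these convergences are almost sure. Lemma~\ref{lem:skorokhod} then gives, on $\{N<t\}$, uniform convergence to $Z$ on an interval extending beyond~$N$.

Suppose that $\beta<1$. Let $M$ be the martingale part of $u(\xi)$, and write
\[ u(\xi_n)=u(x_j)+M_n+\sum_{i<n}\frac{(1-\chi)A_0}{2u(\xi_i)}+\cE_n. \]
By Lemma~\ref{lem:drift} with $w=1$ and $K=0$, an interior step contributes $o(1/R)$ to $\cE$, and a boundary step contributes $o(R^{\beta-1})$. So again $\E\max_{n\le N'}|\cE_n|=o(R)$. The increments of $M$ have bounded conditional $p$th moments, and conditional variance $A_0+o(1)$ on~$S_I$. As before, the rescaled $M$ converges to $\sqrt{A_0}\,X$. The drift in \eqref{eq:bessel} is Lipschitz away from~$0$, so Gronwall's lemma gives the same uniform convergence, now of $u(\xi)/R$ to~$Y$. Moreover $\xi/R-(u(\xi)/R,0)\to0$.

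In both cases, \eqref{eq:bessel} shows that a.s.\ $N<\infty$ and $u(Z)$ takes values outside $[s_1,s_2]$ immediately after~$N$. Hence the exit times and positions converge on $\{N<t\}$. Let $t\to\infty$.
\end{proof}

Let $\chi\ge0$, let $I:=\{z\in W:u(z)=1\}$, and let $T_2$ be the time at which $u(Z)$ reaches~$2$. For $z\in W$ with $0<u(z)<2$, put
\[ \Pi(z,E):=2^\chi P_z(Z_{T_2}/2\in E,\ T_2<T),\qquad E\subseteq I. \]
By \eqref{eq:Z-hit}, $\Pi$ restricts to a Markov kernel on the compact set~$I$.

\begin{lemma}\label{lem:doeblin}
There exist $z_*\in I$ and $c>0$ such that $\Pi(z,\cdot)\ge c\,\Pi(z_*,\cdot)$ for all $z\in I$.
\end{lemma}

\begin{proof}
If $\beta<1$, then $I$ is a single point. Otherwise, choose $z_*\in I$ in the interior of~$W$. By the strong Markov property, $\Pi(\cdot,E)$ is a non-negative harmonic function of $\Sigma^{-1/2}z$ in the interior of $W\cap\{u<2\}$. By Harnack's inequality, $\Pi(z,E)\ge c\,\Pi(z_*,E)$ for all $E$ and all $z$ in a small closed disc $U$ about~$z_*$.

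Given $z\in I$, let $y$ run along the arc $I$ from $z$ to $z_*$ in unit time. This path is the solution driven by itself. By Lemma~\ref{lem:skorokhod}, every driving path that starts in $W$ and is uniformly close enough to $y$ produces a solution that reaches $U$ before $u$ leaves $(1/2,2)$. Wiener measure has full support, so the probability of reaching $U$ before $T_2\wedge T$ is bounded below for starting points near~$z$. By compactness it is bounded below on~$I$. The strong Markov property completes the proof.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Recurrence classification}

We use the following criteria, which rely on~(N).

\begin{lemma}[{\cite[Lemmas 4.1 and 4.2]{mmw}}]\label{lem:criteria}
Let $f:S\to(0,\infty)$ satisfy $Lf\le0$ outside a bounded set.
\begin{itemize}
\item[(a)] If $f\to\infty$ at infinity and $Lf$ is bounded above on bounded sets, then $\xi$ is recurrent.
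\item[(b)] If $f$ is bounded, is bounded away from $0$ on bounded sets, and tends to $0$ at infinity, then $\xi$ is transient.
\end{itemize}
\end{lemma}

All our functions are $O(\|x\|^p)$, so the bound on $Lf$ in (a) follows from~(M$_p$).

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $0<\chi<\infty$, apply Lemma~\ref{lem:criteria}(a) to $h_w$ with $0<w<\chi\wedge p$. For $-\infty<\chi<0$, apply Lemma~\ref{lem:criteria}(b) to $h_w$ with $\max(\chi,-\eta_0)<w<0$. For $\chi=0$ under (E), apply Lemma~\ref{lem:criteria}(a) to~$f_-$. For $\chi=+\infty$, apply it to~$G$.

For $\chi=-\infty$, choose $\gamma>0$ with $(1+\gamma)(1+\beta)<p$. Expand $G^{-\gamma}$ on $\{\|\Delta\|\le\|x\|/2\}$ using \eqref{eq:G-inc}, and bound the other jumps as in Lemma~\ref{lem:taylor}. This gives
\[ L(G^{-\gamma})=-\gamma G^{-\gamma-1}\bigl(LG+O(\|x\|^{\beta-1})\bigr)+O(\|x\|^{-p}), \]
which is negative for large $\|x\|$. So Lemma~\ref{lem:criteria}(b) applies. This proves (a) and~(b).

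For (c), take $S=\cD$ and $B>\sqrt2\|\Sigma^{1/2}\|+1$, and let $S_B^\pm$ consist of all points within distance $B$ of the respective curve. Consider first the following jumps from points with large $\|x\|$. On $S_B^\pm$, let $\Delta=v^\pm(x_1)$. On $S_I$, let $\Delta$ be uniform on $\Sigma^{1/2}\{-1,1\}^2$. These jumps stay in $\cD$, since the boundary is asymptotically flat and the width diverges.

For this walk, $\delta(s)=1/\log(\mathrm{e}s)$ is admissible. With $w=0$ and $K=-2$, \eqref{eq:g} gives $g=1-\delta$. By Lemma~\ref{lem:drift}, whose proof does not use~(N), the function $f:=g(u)+\Lambda kQ$ satisfies $Lf\ge0$ on $S_B$ and $Lf\ge-Ck$ on $S_I$, for large~$\|x\|$.

Now add the vector $C_3\delta(u)\nabla u/u$, evaluated at $x$, to each jump from $x\in S_I$. The new walk has $\eps(r)=O(1/\log r)$. Within a bounded distance of $x$ we have $\nabla f=g'(u(x))(\nabla u(x)+o(1))$, so $Lf$ increases by $(C_3\|\nabla u\|^2+o(1))k$. For $C_3$ large, therefore, $Lf\ge0$ outside some ball, and $1-f\sim1/\log u$.

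Enlarge the ball so that the new walk also has $Lh_2\ge c$ outside it. From each point of the ball, let the walk jump to one fixed point, so distant that $Lh_2\ge1$ on the ball. The jumps are bounded, so the walk leaves every bounded set in finite mean time, and (N) holds. Lemma~\ref{lem:criteria}(b), applied to $1-f$ modified on a bounded set, gives transience.
\end{proof}

\subsection{Tails of passage times}

Let $0\le\chi<\infty$. If $\chi=0$, put $w_1:=0$. If $\chi\ge p$, put $w_1:=1$. Otherwise choose $w_1$ with
\[ \max(0,\chi+2-p)<w_1<\min(2,\chi). \]
Fix $r$ so large that the drift inequalities of Corollary~\ref{cor:lyap}, for the finitely many functions used below, hold on $\{\|x\|>r\}$. Constants may now depend on~$r$. Fix $R_0>1$ such that $\{u\ge R_0\}\subseteq\{\|x\|>r\}$. For $R\ge R_0$ write
\[ \tau:=\tau_r,\quad \vs_R:=\min\{n:u(\xi_n)\ge R\},\quad \zeta_R:=\tau\wedge\vs_R,\quad q_x(R):=\P_x(\vs_R<\tau). \]

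\begin{lemma}\label{lem:time}
\begin{itemize}
\item[(a)] For all $x\in S$, $\E_x\zeta_R\le CR^{2-w_1}(u(x)\wedge R)^{w_1}$.
\item[(b)] Fix $x$, and let $\bar q\ge q_x$ be positive, non-increasing and regularly varying. Then there are $c,C>0$ such that $\P_x(\zeta_R>tR^2)\le C\bar q(R)\mathrm{e}^{-ct}$ for all $t\ge1$ and $R\ge R_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) we may assume that $\|x\|>r$ and $u(x)<R$. If $\chi>0$, then $Lh_{w_1}\le-cR^{w_1-2}$ before time $\zeta_R$, and the claim follows by optional stopping. If $\chi=0$, then $Lh_2\ge c$, so
\begin{align*}
c\,\E_x[\zeta_R\wedge n]&\le\E_xh_2(\xi_{\zeta_R\wedge n})\\
&\le CR^2+C\,\E_x\sum_{i<\zeta_R\wedge n}\|\xi_{i+1}-\xi_i\|^2\mathbf 1\{\|\xi_{i+1}-\xi_i\|>R\}\\
&\le CR^2+CR^{2-p}\E_x[\zeta_R\wedge n].
\end{align*}
This proves (a) for large $R$, and hence for all $R\ge R_0$.

By (a) and the Markov property, $\sup_y\P_y(\zeta_R>tR^2)\le2\mathrm{e}^{-ct}$. Let $R_{(j)}:=2^{-j}R$, and choose $l$ with $R_{(l)}\in[R_0,2R_0)$. If $\zeta_R>tR^2$, then either $\zeta_{R_{(l)}}>2^{-l}tR^2$, or
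\[ \zeta_{R_{(j)}}-\zeta_{R_{(j+1)}}>2^{-j-1}tR^2=2^{j-1}tR_{(j)}^2\quad\text{for some }j<l. \]
The latter event requires $\vs_{R_{(j+1)}}<\tau$, so it has probability at most $2\bar q(R_{(j+1)})\exp(-c2^{j-1}t)$. The former has probability at most $C\bar q(R_{(l)})\exp(-c2^lt)$. By regular variation, $\bar q(R_{(j)})\le D^j\bar q(R)$ for a constant~$D$. Summing over $j$ proves~(b).
\end{proof}

\begin{lemma}\label{lem:height}
Suppose that $0\le\chi<p$, and let $s\in(0,1)$.
\begin{itemize}
\item[(a)] As $R\to\infty$, $\sup_{u(y)\le sR}q_y(R)\le s^\chi+o(1)$. If $u(y)/R\to s$, then $q_y(R)\to s^\chi$.
\item[(b)] There is $r'$ such that, for $\|x\|\ge r'$, the function $q_x$ is regularly varying with index $-\chi$. Moreover, given $\vs_R<\tau$, we have $u(\xi_{\vs_R})/R\to1$ in probability.
\item[(c)] Under \textup{(E$_+$)}, for $\|x\|\ge r'$, $H(R)q_x(R)\to V(x)\in(0,\infty)$, where $V(x)\sim H(u(x))$ as $\|x\|\to\infty$.
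\end{itemize}
\end{lemma}

\begin{proof}
Let $u(x)<R$ and $\eta\in(0,1)$, and put $O_R:=\{\vs_R<\tau,\ u(\xi_{\vs_R})>(1+\eta)R\}$. On $O_R$, the last jump has length at least $c\eta\,u(\xi_{\vs_R})$. Summing over the time of this jump, and using (M$_p$) and Lemma~\ref{lem:time}(a), we get
\begin{equation}\label{eq:overshoot}
\E_x\bigl[(u(\xi_{\vs_R})/R)^p;O_R\bigr]\le C_\eta R^{-p}\E_x\zeta_R\le C_\eta R^{2-w_1-p}u(x)^{w_1}.
\end{equation}
The submartingale $f_+(\xi_{n\wedge\zeta_R})$ is dominated by $CR^p+C\sum_{i<\zeta_R}\|\xi_{i+1}-\xi_i\|^p$, which is integrable. Since $\chi<p$, Potter's bounds~\cite[\S1.5]{bgt} give $f_+(y)\le Cg_+(R)(u(y)/R)^p$ for $u(y)\ge R$. Put $C_r:=\sup_{\|y\|\le r}f_+(y)$. Optional stopping and \eqref{eq:overshoot} yield
\begin{equation}\label{eq:star}
f_+(x)\le C_r+(1+o(1))\,g_+((1+\eta)R)\,q_x(R)+C_\eta\,g_+(R)R^{2-w_1-p}u(x)^{w_1},
\end{equation}
where the $o(1)$, as $R\to\infty$, is uniform in~$x$.

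(a) The upper bound is trivial if $\chi=0$. If $\chi>0$, it follows from the supermartingale estimate $q_y(R)\le f_-(y)/\inf_{u\ge R}f_-$. For the lower bound, take $x=y$ in \eqref{eq:star} and divide by $g_+(R)$, which tends to infinity. This gives $s^\chi\le(1+\eta)^\chi\liminf q_y(R)$, and we let $\eta\to0$.

(b) Choose $r'>r$ so that $f_+(x)>C_r$ for $\|x\|\ge r'$, and fix such an~$x$. The last term in \eqref{eq:star} tends to $0$, because $\chi+2-w_1-p<0$. Hence $q_x(R)\ge R^{-\chi-o(1)}$, and \eqref{eq:overshoot} gives $\P_x(O_R)=o(q_x(R))$. This is the second claim. With (a), it shows that for $\lambda>1$,
\[ \frac{q_x(\lambda R)}{q_x(R)}=\E_x\bigl[q_{\xi_{\vs_R}}(\lambda R)\bigm|\vs_R<\tau\bigr]\to\lambda^{-\chi}. \]

(c) The quantity $\E_xf_-(\xi_{\zeta_R})$ is non-increasing in $R$ and at most $f_-(x)$, while $\E_x[f_-(\xi_\tau);\tau<\vs_R]$ is non-decreasing and bounded. So their difference $\E_x[f_-(\xi_{\vs_R});\vs_R<\tau]$ has a limit $V(x)\le f_-(x)$. By \eqref{eq:overshoot}, for each $\eta$ this difference lies between $(1-o(1))H(R)q_x(R)$ and $(1+o(1))H((1+\eta)R)q_x(R)+o(1)$. Hence $H(R)q_x(R)\to V(x)$. Finally, \eqref{eq:star} gives $V(x)\ge f_+(x)-C_r>0$, and both $f_+$ and $f_-$ are asymptotic to $H(u)$.
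\end{proof}

By Lemma~\ref{lem:doeblin}, $\Pi$ is a strict contraction in total variation on probability measures on~$I$. So it has a unique invariant law~$\nu$, which depends only on the parameters of the model.

\begin{lemma}\label{lem:entrance}
Suppose that $0\le\chi<p$ and $\|x\|\ge r'$. Under $\P_x(\,\cdot\mid\vs_R<\tau)$, as $R\to\infty$, the law of $\xi_{\vs_R}/R$ converges weakly to~$\nu$, and the law of $(\tau-\vs_R)/R^2$ converges weakly on $[0,\infty]$ to that of $T$ under~$P_\nu$.
\end{lemma}

\begin{proof}
Let $y\in S$ vary with $R$ so that $y/R\to z\in I$. We claim that, for bounded continuous $\varphi$,
\begin{gather}
\E_y\bigl[\varphi(\xi_{\vs_{2R}}/(2R));\vs_{2R}<\tau\bigr]\to2^{-\chi}\Pi\varphi(z),\label{eq:one-step}\\
\text{the law of $\tau/R^2$ under $\P_y$ converges to that of $T$ under $P_z$.}\label{eq:tau-T}
\end{gather}
For \eqref{eq:one-step}, apply Lemma~\ref{lem:shell} to the interval $(s_1,2)$. This accounts for the paths that exit at the upper end. By Lemma~\ref{lem:height}(a), the remaining part of $\{\vs_{2R}<\tau\}$ has limiting probability $2^{-\chi}-P_z(u(Z_N)=2)$. By \eqref{eq:Z-hit}, this tends to $0$ as $s_1\to0$.

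For \eqref{eq:tau-T}, apply Lemma~\ref{lem:shell} to $(s_1,s_2)$. As $s_1\downarrow0$ and $s_2\uparrow\infty$ we have $N\uparrow T$, and for large $R$ the time $\tau$ is at least the exit time of the walk. This suffices if $\chi=0$, when $T=\infty$. If $\chi>0$, exit at the upper end has limiting probability at most $s_2^{-\chi}$. From a point $y'$ with $u(y')\le s_1R$, Lemmas~\ref{lem:time}(a) and~\ref{lem:height}(a) give
\[ \P_{y'}(\tau>\eta R^2)\le q_{y'}(R)+\frac{\E_{y'}\zeta_R}{\eta R^2}\le s_1^\chi+\frac{Cs_1^{w_1}}\eta+o(1). \]
For each $\eta>0$ this is small when $s_1$ is small, and \eqref{eq:tau-T} follows.

Let $\nu_R$ be the conditional law of $\xi_{\vs_R}/R$. By Lemma~\ref{lem:height}(b) and \eqref{eq:cone}, these laws are tight as $R\to\infty$, and their limit points are carried by~$I$. Suppose that $\nu_{R_j}\to\nu'$. Since \eqref{eq:one-step} holds along every convergent sequence of starting points, Skorokhod's representation theorem allows us to integrate it against~$\nu_{R_j}$. The strong Markov property and $q_x(2R)/q_x(R)\to2^{-\chi}$ then give $\nu_{2R_j}\to\nu'\Pi$.

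Passing to subsequences, we see that for every $i$, every limit point of $\nu_R$ equals $\nu'\Pi^i$ for some limit point~$\nu'$. It is therefore within $(1-c)^i$ of $\nu$ in total variation, so it equals~$\nu$. Integrating \eqref{eq:tau-T} in the same way gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Suppose that $0\le\chi<p$ and $\|x\|\ge r'$. Let $\Psi(t):=P_\nu(T>t)$, and let $\underline\kappa$ and $\overline\kappa$ be the lower and upper limits of $\P_x(\tau>n)/q_x(\sqrt n)$. Fix $t>0$ and put $R:=\sqrt{n/t}$, so that $q_x(R)/q_x(\sqrt n)\to t^{\chi/2}$.

The event $\{\tau>n\}$ contains $\{\vs_R<\tau,\ \tau-\vs_R>tR^2\}$. So Lemma~\ref{lem:entrance} gives
\begin{equation}\label{eq:lower}
\underline\kappa\ge t^{\chi/2}\Psi(t).
\end{equation}
In particular $\underline\kappa>0$, because $T>0$ a.s. For $t>4$,
\[ \{\tau>n\}\subseteq\{\zeta_R>\sqrt t\,R^2\}\cup\{\vs_R<\tau,\ \tau-\vs_R\ge(t-\sqrt t)R^2\}. \]
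Lemma~\ref{lem:time}(b) with $\bar q=q_x$, together with Lemma~\ref{lem:entrance}, gives
\[ \overline\kappa\le t^{\chi/2}\bigl(C\mathrm{e}^{-c\sqrt t}+\Psi(t-2\sqrt t)\bigr)<\infty. \]
Letting $t\to\infty$, we get $\overline\kappa\le\liminf_tt^{\chi/2}\Psi(t)$. Comparison with \eqref{eq:lower} now shows that
\begin{equation}\label{eq:kappa}
\P_x(\tau>n)\sim\kappa\,q_x(\sqrt n),\qquad\text{where }\kappa:=\lim_{t\to\infty}t^{\chi/2}P_\nu(T>t)\in(0,\infty).
\end{equation}
Parts (a) and (b) follow from Lemma~\ref{lem:height}. If $\chi=0$, then $T=\infty$ and $\kappa=1$. If $\beta<1$ and $\chi>0$, we use the fact that a Bessel process of dimension $2-\chi$ started from $1$ hits $0$ at a time distributed as $1/(2\mathsf g)$, where $\mathsf g$ has the gamma law with shape $\chi/2$ and unit scale~\cite{gy}. Hence $\Psi(t)=P(\mathsf g<1/(2A_0t))$, and $\kappa=(2A_0)^{-\chi/2}/\Gamma(1+\chi/2)$.

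Finally, let $p\le\chi<\infty$ and $0<w<p$. The supermartingale $h_w(\xi_{n\wedge\tau})$ gives $q_x(R)\le\bar q(R):=C_xR^{-w}$. By Lemma~\ref{lem:time}(b),
\[ \P_x(\tau>n)\le q_x(\sqrt n)+\P_x(\zeta_{\sqrt n}>n)=O(n^{-w/2}).\qedhere \]
\end{proof}

\subsection{Sublinear domains with non-opposed reflection}

\begin{proof}[Proof of Theorem~\ref{thm:oblique}]
(a) Since $LG_{-1}$ is bounded above on $S$, we have $\E_x\|\xi_n\|^{1+\beta}\le C_x(1+n)$. By \eqref{eq:G-inc}, the increment of $G_{\pm\eta}(\xi)$ at time $n$ is the sum of two parts, bounded in modulus by
\[ C\|\xi_n\|^\beta\|\xi_{n+1}-\xi_n\|\qquad\text{and}\qquad C(1+\|\xi_{n+1}-\xi_n\|^{1+\beta}). \]
The first has second moment $O(n^{2\beta/(1+\beta)})$, and $2\beta/(1+\beta)<1$. The second has bounded moments of order $2/(1+\beta)\in(1,2)$. Recall that martingale differences $D_n$ with $\sum n^{-q}\E|D_n|^q<\infty$, for some $q\in[1,2]$, satisfy $n^{-1}\sum_{i\le n}D_i\to0$ a.s.~\cite[Thm~2.18]{hh}. Applying this to the two parts after centring, we obtain
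\[ G_{\pm\eta}(\xi_n)=\sum_{i<n}LG_{\pm\eta}(\xi_i)+o(n),\quad\text{a.s.} \]
The walk is transient by Theorem~\ref{thm:class}. So Lemma~\ref{lem:G}(a) shows that all limit points of $a\|\xi_n\|^{1+\beta}/((1+\beta)n)$ lie within $C_2\eta$ of~$m$. Let $\eta\to0$.

(b) Let $c_2>0$ be such that $LG\le-2c_2$ for large $\|x\|$. Put $s:=p/(1+\beta)>1$ and $U:=G(\xi_1)-G(\xi_0)+c_2$. Let $\Theta(t):=t^2$ for $t\le1$ and $\Theta(t):=t^s$ for $t>1$. For $z>0$ and $y\ge-z$,
\[ (z+y)^s\le z^s+sz^{s-1}y+Cz^s\Theta(|y|/z). \]
Since $z\Theta(|y|/z)$ is non-increasing in $z$, it follows that for $z\ge G(x)$,
\[ \E_x(z+U)^s-z^s\le z^{s-1}\Bigl(-sc_2+C\,G(x)\,\E_x\Theta\bigl(|U|/G(x)\bigr)\Bigr). \]
By \eqref{eq:G-inc}, jumps with $\|\Delta\|\le\|x\|/2$ contribute $O(\|x\|^{2\beta}/G)$ to $G\,\E_x\Theta(|U|/G)$, and the others contribute $O(G^{1-s})$. Both tend to~$0$. So for large $r$ the process $(G(\xi_n)+c_2n)^s$, stopped at $\tau_r$, is a supermartingale. This gives $\E_x\tau_r^s\le C\|x\|^p$, and shows that $G(\xi_{n\wedge\tau_r})$ is bounded in~$L^s$.

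For small $\eta>0$, choose $r_\eta\ge r$ beyond which Lemma~\ref{lem:G}(a) applies. The $L^s$ bound justifies optional stopping, which gives
\[ \frac{G_\eta(x)-C_\eta}{|m|+C_2\eta}\le\E_x\tau_{r_\eta}\le\frac{G_{-\eta}(x)}{|m|-C_2\eta}. \]
Also $0\le\E_x(\tau_r-\tau_{r_\eta})\le\sup_{\|y\|\le r_\eta}\E_y\tau_r<\infty$. Letting $\|x\|\to\infty$ and then $\eta\to0$ gives the asymptotics of $\E_x\tau_r$. For $\|x\|>r$, Jensen's inequality now gives
\[ \E_x\tau_r^{p'/(1+\beta)}\ge\E_x\bigl[(\E_{\xi_1}\tau_r)^{p'/(1+\beta)}\bigr]\ge c\,\E_x\|\xi_1\|^{p'}-C, \]
which proves optimality.

(c) Let $\gamma:=(1-\beta)/(1+\beta)$ and $\Phi(z):=\exp(\lambda z^\gamma)$, so that $\Phi''(z)\sim\lambda\gamma z^{\gamma-1}\Phi'(z)$ as $z\to\infty$. We have $G^{\gamma-1}\asymp\|x\|^{-2\beta}$, and the increments of $G$ and $G_1$ are $O(\|x\|^\beta)$. So, over one step from a distant point, $\Phi'$ and $\Phi''$ change by factors $1+o(1)$. By Taylor's formula, for $z\ge G(x)$ and large $\|x\|$,
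\[ \E_x\Phi(z+U)-\Phi(z)\le\Phi'(z)(-c_2+C\lambda). \]
For small $\lambda$, therefore, $\Phi(G(\xi_n)+c_2n)$ stopped at $\tau_r$ is a supermartingale, and $\P_x(\tau_r>n)\le\Phi(G(x))/\Phi(c_2n)$.

For the lower bound we use~$G_1$. On $S_B$, $LG_1\ge0$, and $\Phi$ is eventually convex, so $L(\Phi(G_1))\ge0$ for large $\|x\|$. On $S_I$ we have $LG_1\ge-C$. Also $\E_x(G_1(\xi_1)-G_1(x))^2\ge c\|x\|^{2\beta}$ there, by (DC) and $\partial_1G_1\sim ax_1^\beta$. So $L(\Phi(G_1))\ge\Phi'(G_1)(-C+c\lambda)$, which is non-negative if we fix $\lambda$ large.

By optional stopping, if $r$ and then $\|x\|$ are large, the walk reaches distance $R$ before time $\tau_r$ with probability at least $c\exp(-CR^{1-\beta})$. It does so at a point $y$ with $\|y\|=R+O(1)$. Part (b), with $p=2+2\beta$, gives $\E_y\tau_r\ge cR^{1+\beta}$ and $\E_y\tau_r^2\le CR^{2+2\beta}$. By the Paley--Zygmund inequality, $\P_y(\tau_r>cR^{1+\beta})\ge c$ for some $c>0$. Taking $R=(n/c)^{1/(1+\beta)}$ completes the proof.
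\end{proof}

\appendix
\section{The sign of $\chi$ for opposed reflection}

\begin{proof}[Proof of Theorem~\ref{thm:opposed}]
By Theorem~\ref{thm:class}, it suffices to show that $\chi$ and $J$ have the same sign. This is clear for $\beta<1$, since $\bc>0$. For $\beta\ge1$, put $D:=(\sigma_1^2-\sigma_2^2)/2$. Then
\begin{align*}
\langle n^\pm,\Sigma n^\pm\rangle&=\tfrac12(\sigma_1^2+\sigma_2^2)-D\cos2\phi^\pm\mp\rho\sin2\phi^\pm,\\
\langle n^\pm,\Sigma e^\pm\rangle&=D\sin2\phi^\pm\mp\rho\cos2\phi^\pm .
\end{align*}
With $\psi_0:=\phi^+-\phi^-$, formula \eqref{eq:vartheta} gives
\begin{align*}
&\sqrt{\det\Sigma}\,(\tan\vartheta^++\tan\vartheta^-)\\
&\qquad=2\sin(\phi^++\phi^-)\bigl[(D\sin\psi_0-\rho\cos\psi_0)\tan\alpha-D\cos\psi_0-\rho\sin\psi_0\bigr]=-\frac{J}{\cos\alpha}.
\end{align*}
The left-hand side has the sign of $\vartheta^++\vartheta^-=-\omega\chi$.
\end{proof}

\end{document}
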